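# Dimension and connectedness of strata in a reductive group

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Throughout, $G$ is a connected reductive group over an algebraically closed field $\mathbf k$, with Weyl group $W$ and with $\nu$ positive roots. Lusztig [L15] attached to each $x\in G$ an irreducible representation $\rho_x$ of $W$. The representations which occur form a set $I_*(G)$ that does not depend on $\mathbf k$. The subsets $\Sigma_E=\{x\in G;\rho_x=E\}$, $E\in I_*(G)$, are the *strata* of $G$. All conjugacy classes in $\Sigma_E$ have dimension $2\nu-2n_E$ (see 0.5 for notation). By Carnovale [Ca15], [Ca20], strata are locally closed and their irreducible components are sheets.

In [L23], Lusztig calls $\Sigma_E$ *rigid* if it consists of finitely many conjugacy classes up to translation by $Z_G^0$. Equivalently, $\dim\Sigma_E=2\nu-2n_E+\dim Z_G^0$. He proves that the rigid strata are those not induced from a proper Levi subgroup [L23, 1.9]. For simple $G$, he also identifies them with the strata that contain a rigid unipotent class in some characteristic [L23, 2.4].

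We strengthen these results in two ways. First, we find the dimension of an arbitrary stratum; the two results just quoted become the case where it is as small as possible. Second, we show that the strata with a given label $E$, in all characteristics, are the fibres of one connected scheme over $\mathbf Z$, which can be defined without using $W$.

For $E\in I_*(G)$, let $\delta(E)$ be the largest value of $\dim Z_L^0$, where $L$ runs over the Levi subgroups (including $G$) such that $E=j_{W_L}^W(E')$ for some $E'\in I_*(L)$. This number is independent of $\mathbf k$.

**Theorem 0.2.** *Let $E\in I_*(G)$.*

*(a) We have $\dim\Sigma_E=2\nu-2n_E+\delta(E)$.*

*(b) Suppose that $\Sigma_E$ contains a unipotent class $C$. Then $\delta(E)$ is the largest value of $\dim Z_L^0$ such that $C$ is induced from a unipotent class of $L$. Moreover, $C$ lies on an irreducible component of $\Sigma_E$ of maximal dimension.*

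*(c) Let $G$ be $Sp_{2N}$, $SO_{2N+1}$ or $SO_{2N}$, $N\ge2$, and let $(\lambda_1,\lambda_2,\dots)$ be the label of $E$ (see 2.4). Put*
$$c_k=\lambda_k-\lambda_{k+2},\qquad a_1=c_1,\qquad a_k=\min(c_{k-1}-a_{k-1},\,c_k)\quad(k\ge2).$$
*Then $\delta(E)=a_1+a_2+\cdots$. In particular, $\Sigma_E$ is rigid exactly when $c_1=0$ and $c_kc_{k+1}=0$ for all $k\geq1$.*

Let $\mathbf G$ be the split reductive group scheme over $\mathbf Z$ with the root datum of $G$. Let $\mathbf G^{(d)}$ be the locally closed set of points of $\mathbf G$ whose geometric conjugacy class has dimension $2\nu-2d$.

**Theorem 0.3.** *(a) The connected components of $\mathbf G^{(d)}$ can be indexed as $\mathbf\Sigma_E$, where $E\in I_*(G)$ and $n_E=d$, so that $\mathbf\Sigma_E(\mathbf k)=\Sigma_E$ for every algebraically closed field $\mathbf k$.*

*(b) Every irreducible component of $\mathbf G^{(d)}$ maps onto $\operatorname{Spec}\mathbf Z$.*

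Over a field, strata are often disconnected. For example, the centre of $SL_N(\mathbf C)$ is a rigid stratum with $N$ points, while $\mu_N$ is connected over $\mathbf Z$.

**0.4.** Part (a) of 0.2 is a short consequence of [L23, §1] and is close to [Ca20]. The main point is (b). A stratum may have components of different dimensions [L26, 3.1], and components which miss its unipotent class; (b) says that the latter are never the only largest ones. Its proof is case by case and uses published tables in characteristic $0$.

The sheets through a nilpotent element in characteristic $0$ were already understood: see Moreau [M08] and Premet–Topley [PT14] for classical types, and [GE09] for exceptional types. Lemma 2.3 is a relative of the Kempken–Spaltenstein algorithm used in [M08], [PT14].

In [L15, 2.5], unipotent classes in different characteristics are glued by means of their Springer representations. Theorem 0.3 realizes this gluing geometrically, and its proof uses the classification in [L15]. The polynomials in 3.1 go back to Joseph and Hotta. Degeneration to isolated elements appears in [Ca15]. Reduction modulo $p$ of closures of conjugacy classes is used for regular elements by Cotner [Co26]. As far as we know, 0.2(b) and 0.3 are new.

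In §4 we add a missing entry to the list of rigid strata of $E_8$ in [L23]. We also use a rigid stratum of $SO_{12}$ to disprove the conjecture, stated in [L26, 0.5], that superstrata are locally closed.

**0.5.** *Notation.* A Levi subgroup means a Levi subgroup of a parabolic subgroup. We write $Z_G^0$ for the connected centre and $Z_G^0(s)$ for a connected centralizer. The semisimple part of $x$ is $x_s$; it is *isolated* if $Z_G^0(x_s)$ has the same semisimple rank as $G$.

For an irreducible $W$-module $E$, let $n_E$ be the lowest degree in which $E$ occurs in the polynomials on the reflection representation. A symbol such as $84_{15}$ gives $\dim E$ and $n_E$. Truncated induction [LS79] is denoted by $j$; it is transitive and preserves $n_E$.

Let $\mathcal B$ be the flag variety, $\mathcal B_x=\{B\in\mathcal B;x\in B\}$ and $d(x)=\dim\mathcal B_x$. A superscript, as in $d^H$ or $\rho^H$, indicates the ambient group. We put $G_0=\mathbf G(\bar{\mathbf Q})$ and $G_p=\mathbf G(\bar{\mathbf F}_p)$. For $r$ zero or prime, $I_r(G)$ is the set of all $\rho_u$ with $u\in G_r$ unipotent. Elements of $I_*(G)-I_0(G)$ are called *new*.

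## 1. Preliminaries

**1.1.** Let $x=su$ be a Jordan decomposition and let $H=Z_G^0(s)$. By definition $\rho_x=j_{W_H}^W(\rho^H_u)$. Here $\rho_u^H$ is the Springer representation for the trivial local system, normalized to be the unit representation when $u$ is regular. The sets $I_r,I_*$ depend only on the root system and are compatible with products. We use the following results.

(a) [L15, 2.1–2.4] We have $d(x)=d^H(u)=n_{\rho_x}$, and the class of $x$ has dimension $2\nu-2d(x)$. Each $\Sigma_E$ is nonempty and contains at most one unipotent class.

(b) [L15, 1.5, 2.5] We have $I_0\subset I_p\subset I_*$, and $I_p\cap I_{p'}=I_0$ for distinct primes $p,p'$. For simple $G$ we have $I_*=I_2\cup I_3$, and $I_*=I_2$ outside types $G_2,E_8$. Nothing is new in types $A$ and $E_6$. In type $E_7$ the only new representation is $84_{15}$.

(c) [L15, 1.5, 2.5] Each $E\in I_p(G)$ equals $\rho_x$ for some $x\in G_0$ such that $x_s$ has $p$-power order.

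In the notation of [L15, 1.5], one obtains $x_s$ in (c) as follows. The character $\alpha\mapsto\exp(2\pi i\langle\alpha,e'\rangle)$ of the root lattice has $p$-power order, so it extends to a character of $p$-power order of the character lattice.

(d) [LS79], [L15, 1.1(g)], [L23, 2.2] For a Levi subgroup $L$, the map $j_{W_L}^W$ sends $I_*(L)$ into $I_*(G)$ and $I_r(L)$ into $I_r(G)$. On $I_r(L)$ it corresponds to induction of unipotent classes.

**1.2.** Let $S\subset G$ be a torus centralized by $x$. Let $O\subset S$ be a dense open subset such that $xO\subset\Sigma_E$, and let $Y(x,O)$ be the union of the conjugates of $xO$. We claim:

(a) *$Y(x,O)$ is irreducible of dimension $2\nu-2n_E+\dim S$.*

The set $x_sO$ lies in a maximal torus, so each conjugacy class meets $xO$ in a finite set. Hence the fibres of the surjection $G\times O\to Y(x,O)$, $(g,z)\mapsto gxzg^{-1}$, have dimension $\dim G-(2\nu-2n_E)$. This gives (a).

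**Lemma 1.3.** *Let $s\in G$ be semisimple, let $H=Z_G^0(s)$, and let $M$ be a Levi subgroup of $H$. Let $v\in M$ be unipotent and let $u$ belong to the class of $H$ induced from that of $v$. Then $O=\{z\in Z_M^0;Z_G^0(sz)=M\}$ is open and dense in $Z_M^0$. The set $svO$ lies in the stratum of $su$, and $su$ lies in the closure of $Y(sv,O)$.*

Fix a maximal torus of $M$. A root of $G$ which is identically $1$ on $sZ_M^0$ is a root of $Z_H(Z_M^0)=M$. This gives the assertion about $O$. For $z\in O$, 1.1(d) gives
$$\rho_{szv}=j_{W_M}^W(\rho_v^M)=j_{W_H}^W(\rho_u^H)=\rho_{su}.$$

Let $MU$ be a parabolic subgroup of $H$ with unipotent radical $U$. For $z\in O$, the centralizer of $sz$ in $U$ is trivial, so every element of $szvU$ is $U$-conjugate to $szv$. Thus the closure of $Y(sv,O)$ contains $sZ_M^0vU$. This set contains a conjugate of $su$, since the induced class meets $vU$. The lemma follows.

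## 2. The dimension of a stratum

**2.1.** We prove 0.2(a). Suppose that $E=j_{W_L}^W(\rho^L_x)$ with $x\in L$. By [L23, 1.4(b)], we have $xO\subset\Sigma_E$ for a dense open subset $O$ of $Z_L^0$. So 1.2(a) gives $\dim\Sigma_E\ge2\nu-2n_E+\delta(E)$.

By [L23, 1.7], $\Sigma_E$ is a finite union of pieces. Each piece has the form $Y(x,O)$, where $L$ is a Levi subgroup, $x\in L$, and $O=\{z\in Z_L^0;Z_G^0(x_sz)\subset L\}$. By [L23, 1.6(b), 1.7(a)], we then have $E=j_{W_L}^W(\rho_x^L)$. So 1.2(a) also gives the opposite inequality.

**2.2.** For $E\in I_r(G)$, define $\delta_r(E)$ in the same way as $\delta(E)$, with $I_r(L)$ in place of $I_*(L)$. Clearly $\delta_r(E)\le\delta(E)$. By 1.1(d), the first assertion of 0.2(b) says:

(a) *$\delta_r(E)=\delta(E)$ for all $E\in I_r(G)$.*

Granting (a), apply 1.3 with $s=1$ and with $M$ a Levi subgroup at which $\delta_r(E)$ is attained. By 1.2(a) and 0.2(a), the closure of $Y(v,O)$ in $\Sigma_E$ is irreducible of dimension $\dim\Sigma_E$, and it contains $C$. This is the second assertion of 0.2(b).

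After subtracting $\dim Z_G^0$, both sides of (a) depend only on the root system and are additive over its irreducible components. So it is enough to treat one group of each irreducible type. Type $A$ is immediate from 1.1(b). The other types are treated in 2.4 and 2.5.

Following [L15], a *bipartition* is a finitely supported sequence $\lambda=(\lambda_1,\lambda_2,\dots)$ in $\mathbf N$ with $\lambda_k\ge\lambda_{k+2}$ for all $k$. Given $e,e'\in\mathbf N$, put $e_k=e$ for odd $k$ and $e_k=e'$ for even $k$. Then $\lambda$ has *excess* $(e,e')$ if $\lambda_{k+1}\le\lambda_k+e_k$ for all $k$. Let $\omega_k=(1,\dots,1,0,\dots)$, with $k$ entries equal to $1$.

**Lemma 2.3.** *Let $\lambda$ be a bipartition of excess $(e,e')$. Consider the finitely supported sequences $(x_k)$ in $\mathbf N$ such that $\mu=\lambda-\sum x_k\omega_k$ is a bipartition of excess $(e,e')$. The largest value of $\sum x_k$ is $\sum a_k$, with $a_k$ as in 0.2(c). In particular, it does not depend on $(e,e')$.*

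We have
$$\mu_k-\mu_{k+2}=c_k-x_k-x_{k+1},\qquad \mu_k-\mu_{k+1}=\lambda_k-\lambda_{k+1}-x_k.$$
Call $x$ *admissible* if $\mu$ is a bipartition, that is, if $x_k+x_{k+1}\le c_k$ for all $k$. There are finitely many admissible sequences. Call one *optimal* if $\sum x_k$ is maximal among them.

First let $x$ be the lexicographically largest optimal sequence. We have $x_1\le c_1$, and $x_k\le\min(c_{k-1}-x_{k-1},c_k)$ for $k\ge2$. Suppose that one of these inequalities is strict, at the index $k$. Increase $x_k$ by $1$ and, if $x_{k+1}>0$, decrease $x_{k+1}$ by $1$. The result is admissible, and it either has a larger sum or is optimal and lexicographically larger. This is impossible, so $x_k=a_k$ for all $k$.

It remains to find an optimal $x$ for which $\mu$ has excess $(e,e')$. Choose an optimal $x$ with $\sum kx_k$ maximal. If $\mu$ does not have excess $(e,e')$, let $k$ be the largest index with $\mu_{k+1}>\mu_k+e_k$. Then $x_k>0$, because $\lambda$ has excess $(e,e')$. By the choice of $k$,
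$$\mu_{k+3}\le\mu_{k+2}+e_{k+2}\le\mu_k+e_k<\mu_{k+1}.$$
Replacing $(x_k,x_{k+1})$ by $(x_k-1,x_{k+1}+1)$ lowers $\mu_{k+1}$ by $1$ and changes no other entry of $\mu$. By the displayed inequality, the new sequence is admissible. It is therefore optimal, and it has larger $\sum kx_k$. This contradiction completes the proof.

**2.4.** Let $G$ be as in 0.2(c), and let $W_N$ be the group of signed permutations of $N$ letters. For a bipartition $\lambda$ with sum $N$, let $E_\lambda$ be the irreducible $W_N$-module attached to the pair of partitions $(\lambda_1,\lambda_3,\dots)$, $(\lambda_2,\lambda_4,\dots)$. The unit representation is $E_{(N)}$, and $n_{E_\lambda}=\sum(k-1)\lambda_k$.

By [L15, §3], the sets $I_r(G)$ and $I_*(G)$ consist of the irreducible constituents of $E_\lambda|_W$, where $\lambda$ has the following excess.

| type | $I_r$, $r\ne2$ | $I_2=I_*$ |
|---|---|---|
| $C_N$ | $(1,1)$ | $(2,2)$ |
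| $B_N$ | $(2,0)$ | $(2,2)$ |
| $D_N$ | $(0,2)$ | $(0,4)$ |

We call $\lambda$ the *label* of such a constituent. It determines the constituent, except in type $D$ when $\lambda_{2i-1}=\lambda_{2i}$ for all $i$. In that case there are two constituents. They are exchanged by the graph automorphism, so they have the same $\delta$ and the same $\delta_r$.

We recall the rule:

(a) *Truncated induction adds labels, where the sign representation of a factor $S_k$ counts as $\omega_k$.*

Indeed, by the Littlewood–Richardson rule, $E_{\mu+\mu'}$ occurs in the representation induced from $E_\mu\otimes E_{\mu'}$, and $E_{\omega_k}$ occurs in $\operatorname{Ind}_{S_k}^{W_k}(\mathrm{sign})$. In both cases the invariants $n$ agree. In type $D$, the lowest-degree realization of a representation with label $\mu$ is contained in that of $E_\mu$, so the rule holds there too.

Up to conjugacy, and the graph automorphism in type $D$, a Levi subgroup has the form
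$$L=GL_{k_1}\times\dots\times GL_{k_t}\times G'.$$
Here $G'$ is a classical group of the same kind as $G$, of rank $m\geq 0$, with $m\ne1$ in type $D$. We have $\dim Z_L^0=t$.

If $(L,E')$ attains $\delta(E)$ or $\delta_r(E)$, then $E'$ is the sign representation on each $S_{k_i}$. This is because every other irreducible representation of $S_k$ is obtained by truncated induction from a proper Young subgroup. By (a), each of $\delta(E)$ and $\delta_r(E)$ is therefore the maximum in Lemma 2.3, for the excess given in the table. The restriction $m\neq1$ in type $D$ is harmless: $m=1$ would force $\mu=\omega_1$, which does not occur at a maximum.

Lemma 2.3 now gives 2.2(a) for $G$, and the formula in 0.2(c). Finally, $\delta(E)=0$ exactly when no $\lambda-\omega_k$ is a bipartition. This is the criterion for rigidity in 0.2(c).

**2.5.** Let $G$ be simple of exceptional type and let $E\in I_r(G)$. A proper Levi subgroup $L$ has no factor of type $G_2$ or $E_8$, so $I_*(L)=I_2(L)$. This gives 2.2(a) for $r=2$.

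If $r\ne2$ and $E$ is new, then $E\notin I_2(G)$ by 1.1(b). So $E$ is not induced from a proper Levi subgroup, and $\delta(E)=\delta_r(E)=0$.

We are left with $E\in I_0(G)$. Since $\delta_0(E)\le\delta_r(E)\le\delta(E)$, it suffices to show:

(a) *If $E\in I_0(G)$ and $E=j_{W_L}^W(E')$ with $L\ne G$ and $E'$ new, then $\delta_0(E)\ge\dim Z_L^0$.*

We use the following facts about unipotent classes in characteristic $0$; see [S82], [GE09] and [C85, 13.1, 13.3]. A class is rigid if it is not induced from a proper Levi subgroup.

(i) Rigid classes have $d\ge17$ in type $E_7$ and $d\ge19$ in type $E_8$.

(ii) In type $F_4$, the rigid classes have $d=24,16,13,10,7,6$. There is exactly one class with $d=2$. There are two classes with $d=6$: a rigid one with representation $6_6$, and an induced one with a representation of degree $9$.

By 1.1(b) and the table in 2.4, the possibilities for $(L,E')$ are as follows.

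| $G$ | $L$ | $E'$ | $n_{E'}$ |
|---|---|---|---|
| $E_7$, $E_8$ | $D_6$ | $(3,0,3)$ | $6$ |
| $E_8$ | $D_7$ | $(4,0,3)$; $(3,0,3,0,1)$ | $6$; $10$ |
| $E_8$ | $E_7$ | $84_{15}$ | $15$ |
| $F_4$ | $B_2$ | $(1,0,1)$ | $2$ |
| $F_4$ | $C_3$ | $(0,2,0,1)$ | $5$ |
| $F_4$ | $B_3$ | $(2,0,1)$; $(1,0,1,0,1)$ | $2$; $6$ |

Suppose first that $\dim Z_L^0=1$. We must show that the class of $G_0$ attached to $E$ is not rigid. Since $n_E=n_{E'}$, this follows from (i) and (ii), except when $L$ has type $B_3$ and $E'$ has label $(1,0,1,0,1)$.

In that case, let $\tau$ be the diagram automorphism of the Coxeter group $W$. It exchanges the parabolic subgroups of types $B_3$ and $C_3$. The label $(1,0,1,0,1)$ has excess $(1,1)$, so $\tau E$ is the Springer representation of a class of $G_0$ induced from $C_3$. By (ii), $\tau E$ has degree $9$. Hence $E\ne6_6$, as required.

Two cases with $\dim Z_L^0=2$ remain. For $B_2\subset F_4$ we have $n_E=2$. By (ii), the class attached to $E$ is the one induced from the unit class of a Levi subgroup of type $A_1\times A_1$. So $\delta_0(E)\ge2$.

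For $D_6\subset E_8$, choose a Levi subgroup $L_1\supset L$ of type $E_7$ and put $E_1=j_{W_L}^{W_{L_1}}(E')$. Since $n_{E_1}=6$, we have $E_1\in I_0(L_1)$ by 1.1(b). By (i), the corresponding class is induced from a proper Levi subgroup of $L_1$. So again $\delta_0(E)\ge2$.

This establishes (a) and completes the proof of Theorem 0.2.

## 3. Strata over the integers

**3.1.** Let $Y\subset\mathcal B$ be an irreducible closed subvariety of dimension $d$. For a character $\chi$ of the maximal torus, let $\mathcal L_\chi$ be the corresponding line bundle on $\mathcal B$, and put
$$f_Y(\chi)=\deg\big(c_1(\mathcal L_\chi)^d\cap[Y]\big).$$
This is a homogeneous polynomial of degree $d$ in $\chi$. It is nonzero, being positive when $\mathcal L_\chi$ is ample.

For $x\in G$, let $V_x$ be the $\mathbf Q$-span of the $f_Y$, where $Y$ runs over the irreducible components of $\mathcal B_x$. These all have dimension $d=d(x)$. By [L15, 2.2(a)], their classes span a $W$-submodule of $H_{2d}(\mathcal B)$ isomorphic to $\mathbf Q_l\otimes\rho_x$. Since $H^*(\mathcal B)$ is generated by the $c_1(\mathcal L_\chi)$, it follows that $V_x$ is an irreducible $W$-module isomorphic to $\rho_x$.

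The space $V_x$ is unchanged by extension of the algebraically closed field. Hence $d(\xi)$, $V_\xi$ and $\rho_\xi$ are defined for every point $\xi$ of the scheme $\mathbf G$. The function $d$ is the fibre dimension of a projective morphism. It is therefore upper semicontinuous, and $\mathbf G^{(d)}$ is locally closed. We claim:

(a) *If $\xi,\xi'\in\mathbf G^{(d)}$ and $\xi'$ is a specialization of $\xi$, then $\rho_\xi=\rho_{\xi'}$.*

We may assume that $\xi\ne\xi'$. Choose a finite extension $K$ of the residue field of $\xi$ over which some geometric irreducible component $Y$ of $\mathcal B_\xi$ is defined. There is a discrete valuation ring $R$ with fraction field $K$, together with a morphism $\operatorname{Spec}R\to\mathbf G$ sending the generic point to $\xi$ and the closed point to $\xi'$.

The closure of $Y$ in the flag scheme over $R$ is flat and projective. Its geometric special fibre has pure dimension $d$ and lies in $\mathcal B_{\xi'}$, which also has dimension $d$. So the cycle of this fibre is $\sum m_iY_i$, where the $Y_i$ are irreducible components of $\mathcal B_{\xi'}$.

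Intersection numbers are constant in flat projective families, so $f_Y=\sum m_if_{Y_i}$. Thus $V_\xi\cap V_{\xi'}\ne0$. Both modules are irreducible, so they are equal, and (a) holds.

Define $\mathbf\Sigma_E=\{\xi\in\mathbf G;\rho_\xi=E\}$, so that $\mathbf\Sigma_E(\mathbf k)=\Sigma_E$. By (a), $\rho$ is constant on each of the finitely many irreducible components of $\mathbf G^{(d)}$. Hence $\mathbf\Sigma_E$ is open and closed in $\mathbf G^{(n_E)}$. To prove 0.3(a), it remains to show that $\mathbf\Sigma_E$ is connected.

**3.2.** For each prime $p$, fix a valuation ring $A_p$ of $\bar{\mathbf Q}$ with residue field $\bar{\mathbf F}_p$. Let $\mathbf T\subset\mathbf G$ be a split maximal torus. An element $s\in T_0$ of finite order lies in $\mathbf T(A_p)$; let $\bar s\in T_p$ be its image. The map $s\mapsto\bar s$ kills the elements of $p$-power order. It maps the elements of order prime to $p$ bijectively onto $T_p$.

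Let $G_0^f$ be the set of $x\in G_0$ such that $x_s$ has finite order. For $x\in G_0^f$, let $\mathcal C_x$ be the closure of the class of $x$ in $\mathbf G_{A_p}$. It is an integral scheme, flat over $A_p$. We call $y\in G_p$ a *reduction* of $x$ if $y\in\mathcal C_x$ and $d(y)=d(x)$.

In that case $x$ and $y$ are both specializations, inside $\mathbf G^{(d(x))}$, of the generic point of the class of $x$. So $\rho_y=\rho_x$ by 3.1(a). Any conjugate of a reduction of $x$ is again a reduction of $x$. We claim:

(a) *If $x\in G_0^f$ and $s=x_s\in T_0$, then $x$ has a reduction $y\in G_p$ with $y_s=\bar s$.*

The closure of the class of $x$ contains $s$, so $\bar s\in\mathcal C_x$. The special fibre of $\mathcal C_x$ is thus nonempty. By [EGA, 14.3.10], it has the dimension of the generic fibre, namely $2\nu-2d(x)$. It is also stable under conjugation.

The characters of the Weyl modules are regular functions on $\mathbf G$. They are constant on $\mathcal C_x$, and they separate the semisimple classes of $G_p$. Hence every element of the special fibre has semisimple part conjugate to $\bar s$. Such elements form finitely many conjugacy classes [L76]. One of the classes in the special fibre must therefore have dimension $2\nu-2d(x)$, and (a) follows.

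**Lemma 3.3.** *Let $s\in T_0$ have finite order prime to $p$. Let $y\in G_p$ have Jordan decomposition $\bar su$, and put $H=Z_{G_0}^0(s)$. Then $y$ is a reduction of $sx'$ for some $x'\in H$ such that $x'_s\in T_0$ has $p$-power order. If $\rho_u^H\in I_0(H)$, then $x'$ can be taken unipotent.*

A root is trivial on $s$ exactly when it is trivial on $\bar s$. These roots form a closed subsystem. They define a split reductive subgroup scheme $\mathbf H\supset\mathbf T$ of $\mathbf G$, with $H_0=H$ and $H_p=Z_{G_p}^0(\bar s)$.

By 1.1(c), we can choose $x'\in H$ with $\rho^H_{x'}=\rho_u^H$ such that $t=x'_s$ lies in $T_0$ and has $p$-power order. If $\rho^H_u\in I_0(H)$, we can take $t=1$. By 3.2(a) applied to $\mathbf H$, the element $x'$ has a unipotent reduction in $H_p$. This reduction has Springer representation $\rho_u^H$, so it is conjugate to $u$.

Now $s$ is central in $\mathbf H_{A_p}$. Translating by $s$, we find that $y\in\mathcal C_{sx'}$. The orders of $s$ and $t$ are coprime, so $Z_{G_0}^0(st)=Z_H^0(t)$. Therefore
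$$d(sx')=d^H(x')=d^H(u)=d(y),$$
and $y$ is a reduction of $sx'$.

**3.4.** We prove 0.3(b). Let $X$ be an irreducible component of $\mathbf G^{(d)}$. Choose a closed point of $X$ which lies on no other component. Its residue field is finite, so it comes from an element $y\in G_p$ for some $p$.

By 3.3, $y$ is a reduction of some $x\in G_0^f$. The generic point of the class of $x$ lies in $\mathbf G^{(d)}$ and specializes to $y$, so it lies in $X$. Hence $X$ contains $x$ and all reductions of $x$. By 3.2(a), such reductions exist at every prime. This gives 0.3(b). We have also shown:

(a) *Every irreducible component of $\mathbf G^{(d)}$ contains an element of $G_0^f$.*

**3.5.** Let $\approx$ be the equivalence relation on $G_0^f$ generated by the following two conditions on a pair $x,x'$:

(i) $x$ and $x'$ lie in an irreducible subset of a single stratum of $G_0$;

(ii) $x$ and $x'$ have a common reduction in $G_p$ for some $p$.

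Equivalent elements lie in the same connected component of $\mathbf G^{(d)}$. We claim:

(a) *If $G$ is adjoint and $x,x'\in G_0^f$ satisfy $\rho_x=\rho_{x'}$, then $x\approx x'$.*

We first reduce to simple groups. Suppose that $G=G'\times G''$, that $x_1\approx x_2$ in $G'$, and that $x''\in G''_0$ has semisimple part of finite order. It suffices to show that $(x_1,x'')\approx(x_2,x'')$, since we can then change one factor at a time.

For a step of type (i) this is clear. For a step of type (ii), let $y$ be the common reduction, and let $y''$ be a reduction of $x''$ at the same prime. The scheme $\mathcal C_{x_i}\times_{A_p}\mathcal C_{x''}$ is flat over $A_p$, so its generic fibre is dense. Hence $(y,y'')$ is a reduction of $(x_i,x'')$ for $i=1,2$.

Now let $G$ be simple. We show that any $x\in G_0^f$ is equivalent to an element whose semisimple part has prime power order (possibly $1$).

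Write $x=s'v$ with $s'=x_s$, and let $M=Z_{G_0}^0(s')$. Choose $s\in s'Z_M^0$ such that $H=Z_{G_0}^0(s)$ has the largest possible semisimple rank. If $Z_H^0\ne1$, some root is nontrivial on $Z_H^0$. That root takes the value $1$ somewhere on $sZ_H^0\subset s'Z_M^0$, contrary to the choice of $s$. So $s$ is isolated.

A root of $H$ which is trivial on $Z_M^0$ is trivial on $s'$. Hence $M=Z_H(Z_M^0)$ is a Levi subgroup of $H$. By Lemma 1.3, we have $x\approx su$ for some unipotent $u\in H$.

The order of an isolated element of an adjoint simple group is $1$ or a coefficient of the highest root. It is thus a prime power, unless $G$ has type $E_8$ and $s$ has order $6$. In that case, conjugate $s$ into $T_0$ and let $s_3$ be its $3$-primary part. By 3.2(a), $su$ has a reduction $y\in G_2$ with $y_s=\bar s=\bar s_3$; here $G_2$ means the group in characteristic $2$.

The element $s_3$ is isolated of order $3$, so its centralizer has type $E_6\times A_2$ or $A_8$. These types have no new representations. By 3.3, $y$ is also a reduction of $s_3u'$ for some unipotent $u'$ commuting with $s_3$. So $x\approx s_3u'$, as desired.

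We may therefore assume that $x_s$ and $x'_s$ have orders that are powers of primes $p$ and $p'$. By 3.2(a), $x$ and $x'$ have unipotent reductions $y\in G_p$ and $y'\in G_{p'}$. Both have Springer representation $E=\rho_x$.

If $p=p'$, then $y$ and $y'$ are conjugate, so $x\approx x'$. If $p\ne p'$, then $E\in I_p\cap I_{p'}=I_0$. Let $u_0\in G_0$ be unipotent with $\rho_{u_0}=E$. By 3.2(a) and 1.1(a), both $y$ and $y'$ are reductions of $u_0$. Hence $x\approx u_0\approx x'$. This establishes (a).

By (a) and 3.4(a), $\mathbf\Sigma_E$ is connected when $G$ is adjoint.

**3.6.** For general $G$, the set $\mathbf\Sigma_E$ is the inverse image of the corresponding subset of the adjoint group scheme $\mathbf G_{ad}$. That subset is connected and maps onto $\operatorname{Spec}\mathbf Z$.

The centre of $\mathbf G$ is a product of copies of $\mathbf G_m$ and of groups $\mu_q$ with $q$ a prime power. So $\mathbf G\to\mathbf G_{ad}$ is a composition of torsors under such groups. It is therefore enough to show:

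(a) *Let $Y$ be a connected scheme of finite type over $\mathbf Z$ which maps onto $\operatorname{Spec}\mathbf Z$. Let $Y'\to Y$ be a torsor under $\mathbf G_m$, or under $\mu_q$ with $q$ a power of a prime $p$. Then $Y'$ is connected.*

A $\mathbf G_m$-torsor is open and surjective with connected fibres, which settles the first case. A $\mu_q$-torsor is finite and flat, so every connected component of $Y'$ maps onto $Y$. Over a point of $Y$ of characteristic $p$, the fibre is a single point. So $Y'$ has only one connected component.

This completes the proof of Theorem 0.3.

## 4. Complements

**4.1.** Let $G$ be simple of exceptional type. For $E\in I_0(G)$, Theorem 0.2(b) allows one to read $\delta(E)$ from the induction tables in [GE09]. By [L15, 1.5(k)], the new representations are:

- type $G_2$: $1_3$;
- type $F_4$: $9_6,\ 4_7,\ 4_8,\ 2_{16}$;
- type $E_7$: $84_{15}$;
- type $E_8$: $1050_{10},\ 175_{12},\ 840_{14},\ 168_{24},\ 972_{32}$.

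A new representation can be induced only from a new one. Comparing $n_E$ with the table in 2.5, we find $\delta(E)=0$ except possibly for $9_6$ and $1050_{10}$, and $\delta(E)\le1$ for these two.

The two representations $9_6$ of $W(F_4)$ are exchanged by $\tau$, so both are induced by 2.5. The stratum of $1050_{10}$ is not rigid by [L23, 2.5]. Thus $\delta=1$ in both cases, and the dimension of every stratum is determined.

**4.2.** In type $E_8$, the class $D_4(a_1)+A_1$ is rigid in characteristic $0$, and its Springer representation is $1400_{32}$. By 0.2(b), its stratum is rigid. This stratum is missing from the lists in [L23, 2.5, 2.6] (version of April 2023). With it, $E_8$ has $22$ rigid strata: $18$ from rigid classes in characteristic $0$, and $4$ new ones.

**4.3.** A *superstratum* is the union of the $\Sigma_E$ with $E$ in a given family of representations of $W$. Lusztig conjectured that superstrata are locally closed; see [L26, 0.5]. We claim:

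(a) *If $\mathbf k$ has characteristic $\ne2$, then $SO_{12}(\mathbf k)$ has a superstratum which is not locally closed.*

Let $s$ be an involution with connected centralizer $SO_8\times SO_4$. Take unipotent elements $u_1,u_2,u_3$ of this group with the Jordan types below, using the same class of $SO_4$ for $u_1$ and $u_2$. The label of $\rho_{su_i}$ is given by 2.4(a).

| | type in $SO_8$ | type in $SO_4$ | label of $\rho_{su_i}$ | symbol |
|---|---|---|---|---|
| $u_1$ | $3,3,1,1$ | $2,2$ | $(2,1,1)+(1,1)=(3,2,1)$ | $\binom{1\ 4}{0\ 3}$ |
| $u_2$ | $3,2,2,1$ | $2,2$ | $(2,0,2)+(1,1)=(3,1,2)$ | $\binom{2\ 4}{0\ 2}$ |
| $u_3$ | $3,2,2,1$ | $1,1,1,1$ | $(2,0,2)+(1,0,1)=(3,0,3)$ | $\binom{3\ 4}{0\ 1}$ |

The last label is that of the new rigid stratum of type $D_6$. Two nondegenerate symbols of this size belong to the same family exactly when they have the same entries, counted with multiplicity [C85, 13.2]. So the superstratum $S$ of $su_1$ contains $su_3$ but not $su_2$.

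For $i=1,2$, the element $su_{i+1}$ lies in the closure of the class of $su_i$. If $S$ were locally closed, then $\bar S-S$ would be closed and stable under conjugation. It contains $su_2$, so it would contain $su_3$. This contradicts $su_3\in S$, and (a) follows.
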